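\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
\newcommand{\J}{\mathcal J}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Jt}{\widetilde{\mathcal J}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ct}{\widetilde{\mathcal C}}
\newcommand{\cL}{\mathcal L}
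\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\w}{\mathsf w}

\begin{document}

\title[Wall crossing of Brill--Noether classes]{A short proof of the wall-crossing formula for universal Brill--Noether classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the graph formula of Abreu and Pagani for the change of universal Brill--Noether classes across a stability hyperplane. It covers all hyperplanes and the total Chern class.

The resolution of the map between the two compactified Jacobians is described by one induction, in which the line bundle is twisted after each blowup. The graph sum is then recognized as a ring homomorphism, which reduces the formula to a linear identity for the Chern character.
\end{abstract}
\maketitle

\section{Introduction}

A general line bundle of degree $d<g$ on a nonsingular curve of genus $g$ has no nonzero section. Those that have one form the simplest Brill--Noether locus. As the curve moves in $\mathcal M_{g,n}$, they define a class of codimension $g-d$ on the universal Jacobian. (Throughout, $g\geq 2$ and $n\geq 1$.)

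Over $\Mb$ the universal Jacobian has many nonsingular compactifications $\Jb(\phi)$, indexed by the nondegenerate points $\phi$ of the stability space of Kass and Pagani \cite{KP19}. Each has a universal curve $\pi$ with a tautological line bundle $\cL$, and the Thom--Porteous formula extends the Brill--Noether class as
\[
\w_d(\phi)=c_{g-d}(-R\pi_*\cL).
\]

Abreu and Pagani \cite{AP} determined how this class changes between two conditions $\phi^+$ and $\phi^-$ separated by one hyperplane. They resolve the rational identity map $\mathsf{Id}\colon\Jb(\phi^+)\dashrightarrow\Jb(\phi^-)$ by an iterated blowup $p$,
\[
\Jb(\phi^+)\xleftarrow{\ p\ }\Jt\xrightarrow{\ p_-\ }\Jb(\phi^-),
\]
where $p_-$ is defined by a twist $\cL(-Y')$ of the tautological bundle of $\Jb(\phi^+)$. The intersections of branches of the exceptional divisor are strata $f_\Gamma\colon\Jt_\Gamma\to\Jt$. Over each of them the curve carries a forest of subcurves $Z$, one for each branch. Let $\Psi_Z$ be the conormal class of that branch. The class $-R\pi_*\cL$ splits on $\Jt_\Gamma$ into pieces $F^X$ and $H_Z$, defined in Section~\ref{sec:formula}. The main theorem of \cite{AP} can then be phrased as follows.

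\begin{theorem*}[{\cite[Theorem~7.4]{AP}}; Theorem~\ref{thm:main} below]
The total Chern class of $-R\pi_*\cL(-Y')$ equals $\sum_\Gamma f_{\Gamma*}(\gamma_\Gamma)/|\Aut\Gamma|$, where the sum includes the open stratum. To obtain $\gamma_\Gamma$, expand
\[
c(F^X)\prod_Z\ \sum_{j\geq0}c_j(H_Z)\Big(1+\sum_{W\supseteq Z}\Psi_W\Big)^{\rk H_Z-j}
\]
formally in the $\Psi_Z$, keep the monomials in which all of them occur, and divide by $\prod_Z(-\Psi_Z)$.
\end{theorem*}

The proof in \cite{AP} has two long parts. The first controls the blowups through categories of strata, their blowup categories, and the combinatorics of vine functions. The second computes a total Chern class for each stratum of $Y'$, multiplies these classes, and simplifies a sum over the coverings of a forest by chains. We replace each part by one observation.

The first is that the line bundle should be twisted \emph{after each blowup}, rather than once at the end. The remaining centers can then be read off from the current line bundle, and the single identity \eqref{eq:twist} says how they change. Nonsingularity, stability and the forests all come out of one induction in local coordinates.

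The second is that the operation in the theorem (keep monomials, divide, push forward, add up) is a \emph{ring homomorphism}, and that it is applied to the total Chern class of a formal $K$-theory class. It is therefore enough to prove the corresponding statement for the Chern character. That statement is linear, and only totally ordered forests contribute to it.

\textbf{Section~\ref{sec:prelim}} lists the standard facts that we use. \textbf{Section~\ref{sec:nc}} constructs the ring homomorphism. \textbf{Section~\ref{sec:comb}} studies a single twist on a single curve, and \textbf{Section~\ref{sec:res}} deduces the geometry of $\Jt$. In \textbf{Section~\ref{sec:formula}} we prove the theorem with its explicit coefficients, and push it forward to $\Jb(\phi^+)$ when the centers are disjoint. No result of \cite{AP} is used.

\subsection{Related work}
The case $d=g-1$ is due to Kass and Pagani \cite{KP17}. For the general formula we know of no proof besides that of \cite{AP}. We owe to that paper the statement, the choice of blowups, and the notions of extremal set and full forest. The submodularity argument of Lemma~\ref{lem:tight}, the inclusion--exclusion \eqref{eq:K} and the final binomial expansion also appear there. Its pushforward formula for arbitrary centers is a further consequence of the main theorem, which we do not revisit.

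Twisting along a maximal destabilizing subcurve is the method of Langton \cite{Lan75}, used for compactified Jacobians by Esteves \cite{Est01}. The homomorphism of Section~\ref{sec:nc} is a version, with coefficients in the Chow rings of strata, of the map from piecewise polynomials to the Chow ring in \cite{MPS23}, \cite{MR} and \cite[Section~6]{HMPPS}. Piecewise polynomials are combined with decorated strata in \cite{PRSS}, and a related exponentiation of graph sums is \cite[Proposition~4]{JPPZ17}. We claim no novelty for this device, and include its short proof. Pullbacks of Brill--Noether classes to $\Mb$ are studied by Grothendieck--Riemann--Roch in \cite{PRvZ20}, and Molcho \cite{Mol} uses piecewise polynomials to show that they are tautological.

\section{Notation and preliminaries}\label{sec:prelim}

We work over $\mathbb C$, and Chow rings have rational coefficients. The stacks on which we intersect are representable over $\Mb$, hence are quotient stacks. The excess intersection formula and the Grothendieck--Riemann--Roch theorem \cite{Ful98} therefore apply to representable morphisms between them \cite{EG98,EG00}.

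\subsection{Curves and graphs}
A \emph{semistable curve} is obtained from a stable curve of genus $g$ with markings $p_1,\dots,p_n$ by inserting chains of rational curves, called \emph{exceptional}, at some nodes. It is \emph{quasistable} if these chains have length one. A \emph{vine curve} is a stable curve with exactly two components, both nonsingular. We write $\omega_{\log}=\omega(p_1+\dots+p_n)$. In a family, a node $e$ has an \'etale local equation $xy=t_e$, and we call the function $t_e$ on the base its \emph{parameter}.

We identify a subcurve with its set of vertices in the dual graph. The symbols $A\cup B$, $A\cap B$, $A\setminus B$ and $A^c$ refer to these sets. However, two subcurves are said to \emph{meet} if they have a common point, and to be \emph{disjoint} otherwise. We write $\partial A$ for the set of nodes joining $A$ to $A^c$, and $\delta(A,B)$ for the number of nodes joining two subcurves without common components. A subcurve $A$ is \emph{biconnected} if $A$ and $A^c$ are nonempty and connected.

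\subsection{Stability}
A \emph{stability condition} $\phi$ of degree $d$ assigns real numbers with sum $d$ to the vertices of each stable graph, compatibly with isomorphisms and contractions. We extend it by zero on exceptional components. The \emph{stability hyperplanes} are the loci $\phi(X)-|\partial X|/2=k$, for $X$ a component of a vine curve and $k\in\mathbb Z$. A condition lying on none of them is \emph{nondegenerate}.

For a line bundle $L$ of degree $d$ on a semistable curve, set
\[
q^\phi_L(A)=\deg L|_A-\phi(A)+\tfrac12|\partial A|.
\]
We call $L$, or its multidegree, \emph{$\phi$-semistable} if $q^\phi_L(A)\geq0$ for all $A$. The function $q=q_L^\phi$ vanishes on the empty subcurve and on the whole curve, and counting nodes gives
\begin{equation}\label{eq:submod}
q(A)+q(B)=q(A\cap B)+q(A\cup B)+\delta(A\setminus B,B\setminus A).
\end{equation}
In particular, writing $\pi_0$ for the set of connected components,
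\begin{equation}\label{eq:components}
q(A)=\sum_{K\in\pi_0(A)}q(K)=\sum_{K\in\pi_0(A^c)}q(K^c).
\end{equation}
If $A$ is connected, each $K^c$ in the last sum is biconnected. So semistability can be tested on biconnected subcurves.

\subsection{Compactified Jacobians}\label{ss:jac}
Let $\phi$ be nondegenerate. Consider families of quasistable curves with a $\phi$-semistable line bundle that has degree $1$ on each exceptional component, up to line bundles from the base. They form a nonsingular proper Deligne--Mumford stack $\Jb(\phi)$, representable over $\Mb$, whose universal curve carries a tautological line bundle. See \cite[Corollary~4.4]{KP19}, and \cite[Section~5]{EP16} or \cite[Section~3]{MMUV22} for the translation from torsion-free sheaves. We use three standard facts.
\begin{enumerate}
\item[(a)] The parameters of the nodes of a fiber are part of a system of \'etale local coordinates on $\Jb(\phi)$. Indeed, line bundles on curves are unobstructed, so $\Jb(\phi)$ is smooth over the stack of pointed nodal curves.
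\item[(b)] Let a line bundle on a family of semistable curves be fiberwise $\phi$-semistable, with degree $0$ or $1$ on every chain of exceptional components. Then it is pulled back from the quasistable family in which the exceptional components of degree $0$ are contracted, and it defines a morphism to $\Jb(\phi)$ \cite[Theorem~3.1 and Section~5]{EP16}.
\item[(c)] If a morphism $\rho$ of families of nodal curves fiberwise contracts chains of rational curves attached at one or two points, then $R\rho_*\cO=\cO$. This is clear on fibers and follows in families from \cite[Section~1]{Knu83}. So pulling back a line bundle along $\rho$ does not change its derived pushforward to the base.
\end{enumerate}

\section{Normal crossing divisors and their strata}\label{sec:nc}

Let $S$ be a nonsingular Deligne--Mumford quotient stack with a normal crossing divisor $E$, whose components may intersect themselves. Let $S_r$ be the stack of points of $S$ together with $r$ distinct ordered local branches of $E$ through the point. The morphism $f_r\colon S_r\to S$ is finite and unramified. Its normal bundle is a sum of $r$ line bundles, whose first Chern classes we denote by $-\Psi_1,\dots,-\Psi_r$.

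\begin{definition}
Let $\mathcal R$ be the ring, under termwise operations, of sequences $P=(P_r)_{r\geq0}$ with $P_r\in A^*(S_r)[[z_1,\dots,z_r]]$ such that
\begin{enumerate}
\item $P_r$ is invariant under simultaneous permutations of the branches and the variables;
\item $P_r|_{z_r=0}$ is the pullback of $P_{r-1}$ under the map forgetting the last branch.
\end{enumerate}
Let $P_r^\circ$ be the sum of the terms of $P_r$ divisible by $z_1\cdots z_r$, divided by $\prod_a(-z_a)$. Define
\[
\ev(P)=\sum_{r\geq0}\frac1{r!}\,f_{r*}\,P_r^\circ(\Psi_1,\dots,\Psi_r)\ \in A^*(S).
\]
\end{definition}

The map $\ev$ is $\mathbb Q$-linear and sends $1$ to $1$. It preserves total degree if each $z_a$ has degree $1$.

\begin{proposition}\label{prop:ev}
The map $\ev\colon\mathcal R\to A^*(S)$ is a ring homomorphism.
\end{proposition}

\begin{proof}
For $I\subseteq[r]=\{1,\dots,r\}$, let a subscript $I$ denote the pullback of a symmetric class or series along the map $S_r\to S_{|I|}$ that remembers the branches in $I$. Sorting the terms of $P_r$ by the variables they involve, conditions (1) and (2) give $P_r=\sum_{I\subseteq[r]}P_I^\circ\prod_{a\in I}(-z_a)$. Hence
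\[
(PQ)^\circ_r=\sum_{I\cup I'=[r]}P^\circ_I\,Q^\circ_{I'}\prod_{a\in I\cap I'}(-z_a).
\]

On the other hand, $[S_i/\mathfrak S_i]\times_S[S_{i'}/\mathfrak S_{i'}]$ parameterizes a point with two sets of branches $I$ and $I'$, of sizes $i$ and $i'$. Remembering only $I\cup I'$ is a finite \'etale map to $\bigsqcup_r[S_r/\mathfrak S_r]$. The excess bundle is the sum of the normal bundles of the branches in $I\cap I'$. So for symmetric classes $\alpha$ and $\alpha'$, the excess intersection formula \cite[Proposition~17.4.1]{Ful98} reads
\[
\frac{f_{i*}\alpha}{i!}\cdot\frac{f_{i'*}\alpha'}{i'!}
=\sum_r\frac{1}{r!}\,f_{r*}\sum_{\substack{I\cup I'=[r]\\ |I|=i,\ |I'|=i'}}\alpha_I\,\alpha'_{I'}\prod_{a\in I\cap I'}(-\Psi_a).
\]
Take $\alpha=P^\circ_i(\Psi)$ and $\alpha'=Q^\circ_{i'}(\Psi)$, sum over $i$ and $i'$, and compare the two displays.
\end{proof}

\section{Combinatorics of the wall}\label{sec:comb}

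Fix nondegenerate conditions $\phi^+$ and $\phi^-$ such that the midpoint $\phi^0$ is the only degenerate point of the segment joining them. As in \cite[Hypothesis~1]{AP}, we orient the wall.

\begin{hypothesis}\label{hyp}
If $X$ is the component containing $p_1$ of a vine curve and $\phi^0(X)-|\partial X|/2\in\mathbb Z$, then $\phi^+(X)>\phi^-(X)$.
\end{hypothesis}

When only one hyperplane is crossed, this holds after possibly exchanging $\phi^+$ and $\phi^-$. Indeed, let $\eta$ be the multidegree of $\omega_{\log}^{-1}((2g-2+n)p_1)$, so that $\eta(X)=\deg\omega_{\log}|_{X^c}>0$. For the $X$ in question, the affine functions $\phi\mapsto\phi(X)-\phi^0(X)$ have the same zero locus and increase in the direction $\eta$. They are thus positive multiples of one another.

\subsection{Extremal subcurves}
Write $q_L=q_L^{\phi^0}$. For a $\phi^0$-semistable $L$, call a subcurve $A$ \emph{tight} if $q_L(A)=0$. Call it \emph{extremal} if it is tight, biconnected, and does not contain $p_1$.

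\begin{lemma}\label{lem:tight}
Let $L$ be $\phi^0$-semistable on a semistable curve.
\begin{enumerate}
\item If $A$ and $B$ are tight, then so are $A\cap B$, $A\cup B$, the connected components of $A$, and the complements of those of $A^c$. Moreover $\delta(A\setminus B,B\setminus A)=0$.
\item Every connected tight subcurve missing $p_1$ lies in an extremal subcurve.
\item A maximal extremal subcurve contains every connected tight subcurve that meets it and misses $p_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because all terms in \eqref{eq:submod} and \eqref{eq:components} are nonnegative. For (2), given $A$, take the complement of the connected component of $A^c$ containing $p_1$. For (3), apply (2) to the union.
\end{proof}

\begin{lemma}\label{lem:sides}
Let $L$ be a line bundle of degree $d$ on a semistable curve.
\begin{enumerate}
\item If $L$ is $\phi^+$-semistable, then it is $\phi^0$-semistable. If moreover the curve is stable, no proper tight subcurve contains $p_1$.
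\item If $L$ is $\phi^0$-semistable and has no extremal subcurve, then it is $\phi^-$-semistable, and has degree $0$ or $1$ on every chain of exceptional components.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be biconnected. If $A$ or $A^c$ consists of exceptional components, $q_L^\phi(A)$ does not depend on $\phi$. Otherwise, smoothing the nodes outside $\partial A$ gives a vine curve. Then $q^\phi_L(A)$ either has constant sign on the segment, or changes sign at $\phi^0$. In the second case Hypothesis~\ref{hyp} says that it is negative at $\phi^+$ if $p_1\in A$, and negative at $\phi^-$ if $p_1\notin A$.

This proves both semistability statements. It also proves the rest of (1), because a proper tight subcurve containing $p_1$ yields a biconnected one by Lemma~\ref{lem:tight}(1). Finally, let $R$ be a chain as in (2). Then $q_L(R)=1+\deg L|_R$ is positive by Lemma~\ref{lem:tight}(2), and $q_L(R^c)=1-\deg L|_R$ is nonnegative.
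\end{proof}

The next lemma describes what one blowup does to one fiber.

\begin{lemma}\label{lem:twist}
Let $L$ be $\phi^0$-semistable on $C$, and let $Z$ be a maximal extremal subcurve. Let $C'$ be obtained by inserting a rational curve at each node of a subset $\Delta\subseteq\partial Z$, and let $Y\subset C'$ be the union of $Z$ and the new curves. Let $L'$ be a line bundle on $C'$ whose multidegree is obtained from that of the pullback of $L$ by moving one unit into $Y$ across each node of $\partial Y$.

Then $L'$ is $\phi^0$-semistable. Its extremal subcurves contain no node of $\partial Y$. They are exactly the isomorphic lifts of the extremal subcurves $W$ of $L$ with $\partial W\cap\partial Z\subseteq\Delta$.
\end{lemma}

\begin{proof}
Let $M$ be the pullback of $L$. For $B\subseteq C'$, let $\overline B\subseteq C$ be obtained by discarding the new curves. Since $|\partial B|\geq|\partial\overline B|$, we have $q_M(B)\geq q_L(\overline B)\geq0$. Using \eqref{eq:submod} and $q_M(Y)=0$, we find
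\begin{equation}\label{eq:twist}
\begin{aligned}
q_{L'}(B)&=q_M(B)+\delta(B\cap Y,(B\cup Y)^c)-\delta(B\setminus Y,Y\setminus B)\\
&=q_M(B\cap Y)+q_M(B\cup Y)+\delta(B\cap Y,(B\cup Y)^c).
\end{aligned}
\end{equation}
The last three terms are nonnegative, so $L'$ is $\phi^0$-semistable.

Suppose that $B$ is extremal for $L'$, so that these three terms vanish. If $B$ meets $Y$, then $\overline B\cup Z$ is connected, tight and misses $p_1$. It equals $Z$ by Lemma~\ref{lem:tight}(3), so $B\subseteq Y$. The vanishing of the last term now says that $B$ contains no node of $\partial Y$. This is also true if $B$ is disjoint from $Y$.

A connected subcurve of $C'$ containing no node of $\partial Y$ contains no new curve. Such subcurves are exactly the isomorphic lifts of the connected $W\subset C$ that are either disjoint from $Z$, or contained in $Z$ with $\partial W\cap\partial Z\subseteq\Delta$. The lift $B$ of $W$ has $q_{L'}(B)=q_L(W)$, and is biconnected if and only if $W$ is. To conclude, note that every extremal $W$ is disjoint from $Z$ or contained in it, by Lemma~\ref{lem:tight}(3).
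\end{proof}

\subsection{Full forests}

\begin{definition}\label{def:forest}
A \emph{full forest} is a triple $\Gamma=(G,D,\cZ)$, where $G$ is a stable graph, $D$ is a $\phi^+$-semistable multidegree on $G$, and $\cZ$ is a set of extremal subcurves. We require that any two members of $\cZ$ be nested or disjoint, and that every edge lie in $\partial Z$ for some $Z\in\cZ$. The full forest with $\cZ=\emptyset$ is denoted by $\bullet$.
\end{definition}

Exactly one vertex of a full forest lies outside $U=\bigcup_{Z\in\cZ}Z$, namely the vertex $X$ carrying $p_1$. Indeed, each vertex $v\notin U$ is a connected component of $U^c$. So $\{v\}^c$ is tight by Lemma~\ref{lem:tight}(1), and it misses $p_1$ by Lemma~\ref{lem:sides}(1).

\begin{remark}\label{rem:dictionary}
This remark serves only to compare notation. In \cite{AP} one works with the complements $V=Z^c$. Instead of ``nested or disjoint'', one asks there that $\cZ$ contain all minimal extremal subcurves, and that the members containing any given member form a chain.

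The two conditions agree. By Lemma~\ref{lem:tight}(1), two extremal subcurves that meet have a common vertex, and the connected components of their intersection are extremal. Under the condition of \cite{AP}, two members that meet thus contain a common member, and are nested. Conversely, in Definition~\ref{def:forest} the chain condition is clear. A minimal extremal $W$ lies in every member that it meets. Let $Z$ be the smallest element of $\cZ\cup\{G\}$ containing $W$. An edge from $W$ to $Z\setminus W$ would lie in the boundary of no member, so $W=Z\in\cZ$.
\end{remark}

\section{Resolution of the identity}\label{sec:res}

Let $\cC\to\Jb(\phi^+)$ be the universal quasistable curve and $\cL$ any tautological line bundle. We keep the names of line bundles and divisors for their pullbacks.

The \emph{type} of an extremal subcurve $Z$ is the graph with multidegree obtained by contracting the edges outside $\partial Z$. In a fiber of $\cC$,
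\begin{equation}\label{eq:exc}
\text{an exceptional component of a tight subcurve $Z$ contains no node of $\partial Z$,}
\end{equation}
since otherwise removing it would lower $q_L$. So the types occurring in $\cC$ are vine graphs. By the proof of Lemma~\ref{lem:sides}, they are exactly the vine graphs with a bidegree that is $\phi^+$-semistable but not $\phi^-$-semistable.

Let $W\subsetneq Z$ be extremal in a fiber of $\cC$. If $Z\setminus W$ consisted of exceptional components, each would be a connected component of $W^c$ by \eqref{eq:exc}, which is impossible. Hence $\omega_{\log}$ has larger degree on $Z$ than on $W$. We may therefore number the types $\beta_1,\dots,\beta_m$ so that, whenever $W\subsetneq Z$, the type of $Z$ strictly precedes that of $W$. Fix any such numbering.

Let $\J'_{\beta_j}\subset\Jb(\phi^+)$ be the closure of the locus of vine curves of type $\beta_j$. By \S\ref{ss:jac}(a), near any point it is the union of the coordinate subspaces $\{t_e=0:e\in\partial Z\}$, for $Z$ extremal of type $\beta_j$.

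\begin{construction}
Start from $(\J_0,\cC_0,\cL_0)=(\Jb(\phi^+),\cC,\cL)$. For $i=1,\dots,m$:
\begin{enumerate}
\item let $\J_i$ be the blowup of $\J_{i-1}$ along the strict transform of $\J'_{\beta_i}$, and let $E_i$ be the preimage of the center;
\item let $\cC_i$ be the blowup of $\cC_{i-1}\times_{\J_{i-1}}\J_i$ along the reduced union of the subcurves of fibers that are extremal of type $\beta_i$ for $\cL_{i-1}$, and let $Y'_i$ be the preimage of the center;
\item let $\cL_i=\cL_{i-1}(-Y'_i)$.
\end{enumerate}
Set $\Jt=\J_m$, $\Ct=\cC_m$, $E=\sum E_i$ and $Y'=\sum Y'_i$. Let $p\colon\Jt\to\Jb(\phi^+)$ be the blowdown.
\end{construction}

The stack $\Jt$ is that of \cite[Construction~6.2]{AP}. The proof below shows, in particular, that the center in step (2) is closed.

\begin{proposition}\label{prop:local}
For $0\leq i\leq m$, the stack $\J_i$ is nonsingular and $\cC_i\to\J_i$ is a family of semistable curves. Let $(C,L)$ be the fiber of $(\cC_i,\cL_i)$ over a point, and let $C_0$ be the corresponding fiber of $\cC$. The following hold \'etale locally near that point.
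\begin{enumerate}
\item For $j\leq i$, the divisor $E_j$ is a sum of branches $\{s_a=0\}$. The divisor $Y'_j$ is a disjoint union of families $Y_a$ of connected subcurves, one over each branch. Contracting chains of rational curves maps $Y_a$ onto an extremal subcurve $Z_a\subset C_0$ of type $\beta_j$, and $\partial Y_a$ onto $\partial Z_a$.
\item As $a$ ranges over the branches of $E_1+\dots+E_i$, any two $Y_a$ are nested or disjoint in $C$, and the sets $\partial Y_a$ are pairwise disjoint. The nodes in $\partial Y_a$ have parameter $s_a$. The $s_a$ and the parameters $t_e$ of all the other nodes are part of a system of coordinates.
\item The bundle $L$ is $\phi^0$-semistable. Its extremal subcurves contain no node of any $\partial Y_a$, and have types $\beta_j$ with $j>i$. They are isomorphic lifts of extremal subcurves of $C_0$ of the same types.
\item For $j>i$, the strict transform of $\J'_{\beta_j}$ is the union of the subspaces $\{t_e=0:e\in\partial W\}$, for $W\subset C$ extremal of type $\beta_j$.
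\end{enumerate}
\end{proposition}

\begin{proof}
The case $i=0$ follows from \S\ref{ss:jac}(a) and Lemma~\ref{lem:sides}(1). Assume the statement at a point of $\J_{i-1}$, and let $Z$ range over the extremal subcurves of type $\beta_i$ in its fiber. By (3) and the choice of numbering they are maximal. By Lemma~\ref{lem:tight}(3) they are pairwise disjoint.

\emph{The base.} By (2)--(4), the center is a union of coordinate subspaces, cut out by pairwise disjoint sets of coordinates that include no $s_a$. Its ideal is the product of their ideals, so we may blow them up independently. At a point of $\J_i$ above the given one we then have, for each $Z$,
\[
t_e=s_Zu_e\quad(e\in\partial Z),\qquad\text{with one of the $u_e$ equal to $1$.}
\]
Let $\Delta_Z\subsetneq\partial Z$ be the set of $e$ such that $u_e$ vanishes at that point. The stack $\J_i$ is nonsingular there, with coordinates that include the $s_Z$, the $u_e$ for $e\in\Delta_Z$, and the old coordinates not involved in the center. The branches of $E_i$ are the $\{s_Z=0\}$.

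\emph{The curve.} The center of the second blowup is the disjoint union of the families $Z$ over $\{s_Z=0\}$. Away from $\partial Z$, such a family is already a Cartier divisor. At $e\in\partial Z$ the curve is $xy=s_Zu_e$ and the center is $x=s_Z=0$. If $e\notin\Delta_Z$, the center is the Cartier divisor $x=0$, and the node has parameter $s_Z$. If $e\in\Delta_Z$, the two charts of the blowup, and the preimage $Y_Z$ of the center, are
\begin{align*}
x&=s_Zx', & x'y&=u_e, & Y_Z&=\{s_Z=0\};\\
y&=u_es', & xs'&=s_Z, & Y_Z&=\{x=0\}.
\end{align*}
So the fiber acquires one rational curve, which lies in $Y_Z$. It is joined to $Z$ by a node with parameter $u_e$, and to the complement of $Y_Z$ by a node with parameter $s_Z$.

Since $Z$ is connected and contains no node of any older $\partial Y_a$, it lies inside $Y_a$ or is disjoint from it, and the nodes in $\partial Y_a$ are unaffected. Together with the last sentence of (3), this gives (1) and (2).

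\emph{The line bundle.} The divisor $Y_Z$ cuts the components outside it transversally at $\partial Y_Z$. Its sum with the complementary family of subcurves is the principal divisor $\{s_Z=0\}$. So twisting by $-Y_Z$ moves one unit of degree into $Y_Z$ across each node of $\partial Y_Z$. Apply Lemma~\ref{lem:twist} to each $Z$ in turn. An old extremal subcurve $W$ survives exactly when $\partial W\cap\partial Z\subseteq\Delta_Z$ for all $Z$, and no new one appears. The $Z$ themselves do not survive. This gives (3).

Finally, the strict transform of $\{t_e=0:e\in\partial W\}$ is obtained by replacing $t_e$ with $u_e$ whenever $e$ lies in some $\partial Z$. It passes through our point exactly when $W$ survives, and its equations are then the parameters of the boundary nodes of the lift of $W$. This gives (4).
\end{proof}

\begin{corollary}\label{cor:morphism}
The bundle $\cL(-Y')$ defines a morphism $p_-\colon\Jt\to\Jb(\phi^-)$ that resolves $\mathsf{Id}$.
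\end{corollary}

\begin{proof}
By Proposition~\ref{prop:local}(3), $\cL_m=\cL(-Y')$ is fiberwise $\phi^0$-semistable and has no extremal subcurve. Apply Lemma~\ref{lem:sides}(2) and \S\ref{ss:jac}(b). Over nonsingular curves $Y'$ is empty.
\end{proof}

Note that $Y'$ misses $p_1$. Thus, if both tautological bundles are trivial along $p_1$, then by \S\ref{ss:jac}(c) the classes $R\pi_*\cL$ and $R\pi_*\cL(-Y')$ are the pullbacks via $p$ and $p_-$ of the corresponding classes on the two Jacobians. In particular, the choice of a semistable model carrying $Y'$ is immaterial.

By Proposition~\ref{prop:local}(2), $E$ is a normal crossing divisor. We now label its strata.

\begin{corollary}\label{cor:forest}
Let $I$ be a set of branches of $E$ at a point of $\Jt$. In the dual graph of $C_0$, contract the edges outside $\bigcup_{a\in I}\partial Z_a$. The result, with the multidegree of $\cL$ and the subcurves $Z_a$ for $a\in I$, is a full forest with $|I|$ members.
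\end{corollary}

\begin{proof}
These data are locally constant along the intersection of the branches in $I$. By Proposition~\ref{prop:local}(2), we may therefore assume that every node of the fiber of $\Ct$ lies in $\partial Y_a$ for some $a\in I$. Then no edge is contracted.

If two of the $Y_a$ are nested, so are the $Z_a$, and their types differ. If they are disjoint, the $Z_a$ have no common component, so they are disjoint by Lemma~\ref{lem:tight}(1).

It remains to see that $C_0$ is stable. Suppose that it has an exceptional component $R$. Each of the two nodes on the lift of $R$ lies in some $\partial Y_a$, and $R$ is outside the corresponding $Z_a$ by \eqref{eq:exc}. So $\cL(-Y')$ has degree $1-2=-1$ on the lift, contradicting Lemma~\ref{lem:sides}(2).
\end{proof}

For a full forest $\Gamma$, the \emph{resolved stratum} $f_\Gamma\colon\Jt_\Gamma\to\Jt$ parameterizes a point, a set of branches of $E$ through it, and an isomorphism of the resulting full forest with $\Gamma$. In the notation of Section~\ref{sec:nc} for $S=\Jt$, we have
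\begin{equation}\label{eq:strata}
[S_r/\mathfrak S_r]=\bigsqcup_{\Gamma\,:\,|\cZ|=r}[\Jt_\Gamma/\Aut\Gamma].
\end{equation}
Here and below, $\Gamma$ ranges over isomorphism classes of full forests.

\section{The wall-crossing formula}\label{sec:formula}

Let $\Gamma=(G,D,\cZ)$ be a full forest. Over $\Jt_\Gamma$, the pullback of $\cC$ contains a family of subcurves for each $Z\in\cZ$, and one for the vertex $X$ carrying $p_1$. Denoting all projections to the base by $\pi$, set
\[
F^X=-R\pi_*\big(\cL|_X(-\partial X)\big),\qquad F_Z=-R\pi_*(\cL|_Z),\qquad H_Z=F_Z-\sum_{W\lessdot Z}F_W.
\]
Here $W\lessdot Z$ means that $W$ is maximal among the members of $\cZ$ strictly contained in $Z$. Let $g_Z$ be the arithmetic genus of $Z$ and let $d_Z=\deg\cL|_Z$, so that $\rk F_Z=g_Z-d_Z-1$. Let $\Psi_Z$ be the first Chern class of the conormal bundle of the branch labelled by $Z$. For tuples $j,k$ of nonnegative integers indexed by $\cZ$, set
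\[
b_Z(j,k)=-\binom{k_Z+g_Z-d_Z-\sum_{W\subseteq Z}(j_W+k_W+1)}{k_Z+1},
\]
where $W$ ranges over $\cZ$ and the upper entry may be negative. With $V=Z^c$ as in Remark~\ref{rem:dictionary}, the following is \cite[Theorem~7.4]{AP}.

\begin{theorem}\label{thm:main}
In $A^*(\Jt)$, the difference $c(-R\pi_*\cL)-c(-R\pi_*\cL(-Y'))$ of total Chern classes equals
\[
-\sum_{\Gamma\neq\bullet}\frac{1}{|\Aut\Gamma|}\,f_{\Gamma*}\Bigg(\sum_{s\geq0}\ \sum_{j,k}\ c_s(F^X)\prod_{Z\in\cZ}b_Z(j,k)\,c_{j_Z}(H_Z)\,\Psi_Z^{k_Z}\Bigg).
\]
\end{theorem}

\begin{proof}
Put $F=-R\pi_*\cL$ and $F^-=-R\pi_*\cL(-Y')$. We apply Section~\ref{sec:nc} to $S=\Jt$ and $E$. Over $S_r$ we have families of subcurves $Y_1,\dots,Y_r$ of $\Ct$ and their images $Z_1,\dots,Z_r$ in $\cC$. Let $T_r\subseteq S_r$ be the open and closed substack where $Z_1\supset\dots\supset Z_r$.

\emph{Step 1: the class $F^-$ in $K$-theory.} The local equation of $Y_a$ is $x$ at a node $xy=s_a$ of $\partial Y_a$, and $s_a$ at its other points. By Proposition~\ref{prop:local}(1) and (2), the divisors $Y'_i$ are therefore nonsingular and meet transversally. Writing $Y'_I$ for the intersection of the $Y'_i$ with $i\in I$, we get
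\[
[\cO(-Y')]=\prod_{i=1}^m\big(1-[\cO_{Y'_i}]\big)=\sum_{I\subseteq[m]}(-1)^{|I|}[\cO_{Y'_I}].
\]
A point of $Y'_I$ singles out one branch of each $E_i$ with $i\in I$. The corresponding $Y_a$ all contain the point, so they are nested. Conversely, nested subcurves have distinct types. Hence, for $r\geq1$, the stack $\bigsqcup_{|I|=r}Y'_I$ is the family $Y_r$ over $T_r$. Tensoring with $\cL$, pushing forward and using \S\ref{ss:jac}(c), we obtain
\begin{equation}\label{eq:K}
F^-=F+\sum_{r\geq1}(-1)^r(f_r|_{T_r})_*F_{Z_r}.
\end{equation}

\emph{Step 2: from the Chern character to the Chern class.} Let $\xi_a$ be a formal line bundle with first Chern class $z_a$ (that is, work on $S_r\times B\mathbb G_m^r$), and define
\begin{equation}\label{eq:formal}
\FF_r=F+\sum_{a=1}^rF_{Z_a}\,(\xi_a-1)\prod_{Z_b\supsetneq Z_a}\xi_b.
\end{equation}
This class is symmetric, and setting $\xi_r=1$ gives the pullback of $\FF_{r-1}$. So $\ch(\FF)$ and $c(\FF)$ are elements of $\mathcal R$.

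The $a$-th summand of \eqref{eq:formal} involves all $r$ variables only where the $Z_b$ form a chain with smallest element $Z_a$. For $r\geq1$, the series $\ch(\FF)_r^\circ$ thus vanishes outside the $r!$ translates of $T_r$, and on $T_r$ it equals
\[
(-1)^r\ch(F_{Z_r})\prod_{b=1}^r\frac{\exp(z_b)-1}{z_b}.
\]
At $z_b=\Psi_b$ the product becomes $\td(N_{f_r})^{-1}$. So Grothendieck--Riemann--Roch, applied to \eqref{eq:K}, says that $\ch(F^-)=\ev(\ch(\FF))$. Chern classes are universal polynomials in the homogeneous parts of the Chern character. Since $\ev$ preserves degrees and, by Proposition~\ref{prop:ev}, products, we conclude that
\begin{equation}\label{eq:compact}
c(F^-)=\ev(c(\FF)).
\end{equation}

\emph{Step 3: the coefficients.} By \eqref{eq:strata}, the right side of \eqref{eq:compact} is a sum over full forests, and $\bullet$ contributes $c(F)$. On $\Jt_\Gamma$, the complement of $X$ is the disjoint union of the maximal members of $\cZ$. Restricting $\cL$ to it gives $F=F^X+\sum_{Z\text{ maximal}}F_Z$. So \eqref{eq:formal} regroups as
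\[
\FF=F^X+\sum_{Z\in\cZ}H_Z\prod_{W\supseteq Z}\xi_W.
\]
For any $K$-theory class $H$ and line bundle $\xi$, we have $c(H\otimes\xi)=\sum_jc_j(H)(1+c_1(\xi))^{\rk H-j}$. Indeed, both sides are multiplicative in $H$, and they agree on line bundles. Therefore
\[
c(\FF)=c(F^X)\sum_{j}\prod_{Z\in\cZ}c_{j_Z}(H_Z)\Big(1+\sum_{W\supseteq Z}z_W\Big)^{\rk H_Z-j_Z}.
\]

Apply Lemma~\ref{lem:coeff} below with $n_Z=\rk H_Z-j_Z$ and $l_Z=k_Z+1$. Since $\sum_{W\subseteq Z}H_W=F_Z$, the upper entry of the binomial coefficient for $Z$ is
\[
g_Z-d_Z-1-\sum_{W\subseteq Z}j_W-\sum_{W\subsetneq Z}(k_W+1),
\]
so that this coefficient is $-b_Z(j,k)$. After division by $\prod_Z(-z_Z)$, we find
\[
c(\FF)^\circ=c(F^X)\sum_{j,k}\prod_{Z\in\cZ}b_Z(j,k)\,c_{j_Z}(H_Z)\,z_Z^{k_Z}.
\]
Substituting this into \eqref{eq:compact} proves the theorem.
\end{proof}

\begin{lemma}\label{lem:coeff}
For integers $n_Z$ and $l_Z\geq0$, the coefficient of $\prod_Zz_Z^{l_Z}$ in $\prod_Z\big(1+\sum_{W\supseteq Z}z_W\big)^{n_Z}$ is
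\[
\prod_{Z}\binom{\sum_{W\subseteq Z}n_W-\sum_{W\subsetneq Z}l_W}{l_Z}.
\]
Here $Z$ and $W$ range over any finite family of nonempty sets, any two of which are nested or disjoint.
\end{lemma}

\begin{proof}
If $Z$ is minimal, $z_Z$ occurs in only one factor. The coefficient of $z_Z^{l_Z}$ in that factor is $\binom{n_Z}{l_Z}(1+\sum_{W\supsetneq Z}z_W)^{n_Z-l_Z}$. Remove $Z$, add $n_Z-l_Z$ to the exponent of the smallest set strictly containing $Z$ if there is one, and conclude by induction.
\end{proof}

\subsection{Disjoint centers}
The stack $\Jt$ maps birationally onto the closure of the graph of $\mathsf{Id}$, so $\mathsf{Id}^*=p_*p_-^*$. Thus $\w_d(\phi^+)-\mathsf{Id}^*\w_d(\phi^-)$ is the pushforward of the degree $g-d$ part of Theorem~\ref{thm:main}. (The class $\w_d$ does not depend on the tautological bundle, by the formula for $c(H\otimes\xi)$ with $\rk H=g-d-1$.) We make this explicit in the simplest case.

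For a type $\beta$ with components $X,Z$ and $t$ nodes, let $f_\beta\colon\J_\beta\to\Jb(\phi^+)$ parameterize an extremal subcurve of type $\beta$ with an ordering of its boundary nodes. Its conormal bundle is a sum of $t$ line bundles, with first Chern classes $\Psi_1,\dots,\Psi_t$. Let $h_\lambda$ be the complete homogeneous symmetric polynomial of degree $\lambda$.

\begin{corollary}\label{cor:disjoint}
If no fiber of $\cC$ has two extremal subcurves, then $\w_d(\phi^+)-\mathsf{Id}^*\w_d(\phi^-)$ equals
\[
\sum_\beta\ \sum_{s+j+\lambda=g-d-t}\binom{g_Z-d_Z-j-1}{g-d-j-s}\frac{1}{t!}\,f_{\beta*}\Big(c_s(F^X)\,c_j(F_Z)\,h_\lambda(\Psi_1,\dots,\Psi_t)\Big).
\]
\end{corollary}

\begin{proof}
The centers are nonsingular and pairwise disjoint. The strata other than $\bullet$ are the projectivized normal bundles of the $f_\beta$, with $|\Aut\Gamma|=t!$ and $\Psi_Z=c_1(\cO(1))$. The class $\Psi_Z^k$ pushes forward to the Segre class $h_{k-t+1}(\Psi_1,\dots,\Psi_t)$. In degree $g-d$ we have $k+1=g-d-j-s$.
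\end{proof}

\begin{remark}
The corollary applies when $m=1$ and $t\geq2$, the case of an irreducible indeterminacy locus displayed in the introduction of \cite{AP}. Indeed, two extremal subcurves $Z,Z'$ of one fiber would both be maximal. By Lemma~\ref{lem:tight} they would be disjoint, with $(Z\cup Z')^c$ connected. Cut one edge of $\partial Z$ and one of $\partial Z'$, and reglue the four half-edges so as to join $Z$ to $Z'$. Both still determine the same vine graph, so $\phi^0(Z\cup Z')=2\phi^0(Z)$ is an integer. Now $Z\cup Z'$ is biconnected with $2t-2$ boundary nodes, and it yields a second type.

For $t=1$, a fiber may contain several unmarked extremal tails. The corresponding forests in Theorem~\ref{thm:main} must then be kept.
\end{remark}

\end{document}
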